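\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\form}[2]{\langle #1 | #2 \rangle}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sll}{\mathfrak{sl}}

\begin{document}
\title{Four-term relations and $3$-transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
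\maketitle

\begin{abstract}
\noindent
We determine Lando's Hopf algebra of graphs modulo four-term relations, using Fischer spaces of
symplectic type. It has $\lfloor 5n/2\rfloor-10$ primitive generators in each degree $n\geq 6$, and
it is spanned over $\Q$ by circle graphs, as Lando conjectured. We also show that it has
$2$-torsion over $\Z$, and we find all specializations of the $\sll_2$ weight system that extend to
graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be a finite simple graph and let $a,b$ be distinct vertices of $\Gamma$. We write
$\Gamma'$ for the graph obtained by switching the adjacency of $a$ and $b$, and $\widetilde\Gamma$
for the graph obtained by switching the adjacency of $a$ with every neighbor $c\neq a$ of $b$. The
two operations commute. The \emph{four-term relation} is
\[ \Gamma-\Gamma'=\widetilde\Gamma-\widetilde\Gamma'. \]
For a commutative ring $R$, let $\LL_n(R)$ be the free $R$-module on the isomorphism classes of
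graphs with $n$ vertices, modulo all four-term relations. Linear functions on it are called
\emph{$4$-invariants}. Lando \cite{lando} showed that $\LL(R)=\bigoplus_n\LL_n(R)$ is a Hopf algebra.
Its product is the disjoint union, and the coproduct of $\Gamma$ is
$\sum\Gamma_I\otimes\Gamma_J$, summed over the ordered partitions of the vertex set into two
possibly empty parts. Here $\Gamma_I$ is the subgraph induced on $I$.

The definition comes from knot theory. The \emph{intersection graph} of a chord diagram has the
chords as vertices, two chords being adjacent when they cross. Such graphs are called \emph{circle
graphs}. Every $4$-invariant, evaluated on intersection graphs, is a weight system and so, in
characteristic zero, gives rise to a Vassiliev invariant.

Three questions about $\LL$ are due to Lando; see \cite{lando,cdm,kala}. What is the dimension of
$\LL_n(\Q)$? Is $\LL(\Q)$ spanned by circle graphs, as he conjectured? Does the weight system of the
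Lie algebra $\sll_2$ extend to a $4$-invariant? Soboleva \cite{sob} computed the dimensions for
$n\leq7$, and Krasilnikov \cite{kras} showed that the $\sll_2$ weight system has a unique extension
to graphs with at most $8$ vertices. Karev \cite{karev} described the primitive elements by
generators and relations. To our knowledge, the first two questions have been answered only in small
degrees.

We use the terminology of Cuypers, Horn, in 't panhuis and Shpectorov \cite{chps}. Let $D$ be
a class of $3$-transpositions. Its \emph{Fischer space} has point set $D$ and lines $\{d,e,d^e\}$,
where $d$ and $e$ do not commute. They equip the $\F_2$-space with basis $D$ with the symplectic form
for which $\form{d}{e}=1$ precisely when $d$ and $e$ are distinct and collinear, and they call a set
of points \emph{vanishing} if its sum lies in the radical. They show that the Jacobi identity, in an
algebra built on this space, amounts to the vanishing of the affine planes. The classification of
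Fischer spaces then tells them which Lie algebras occur.

The four-term relation behaves similarly. It holds for a natural state sum over a Fischer
space as soon as the \emph{lines} are vanishing. Conversely, a Fourier transform turns the relation
into the operation of replacing a point by the third point on a line, and the classes under this
operation are known. It follows that the state sums account for all rational $4$-invariants. Three
families of groups suffice, namely $\Sp_{2m}(2)$, $\Or^+_{2m}(2)$ and $\Sym_N$. They give three
polynomial invariants $S(\Gamma;q)$, $O(\Gamma;M)$ and $T(\Gamma;N)$, defined in
Section~\ref{sec:state}.

To state our theorem, put
\[ p_1=p_2=p_3=1,\quad p_4=2,\quad p_5=3,\qquad p_n=\lfloor 5n/2\rfloor-10\quad (n\geq6). \]

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $2$ is invertible in $R$, then $\LL_n(R)$ is a free module and
\[ \sum_{n\geq0}\operatorname{rank}\LL_n(R)\,t^n=\prod_{n\geq1}(1-t^n)^{-p_n}. \]
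The algebra $\LL(\Q)$ is a polynomial algebra with $p_n$ primitive generators in degree $n$.
\item $\LL(\Q)$ is spanned by bipartite circle graphs. In particular, Lando's conjecture is true.
\item The algebra of rational $4$-invariants, that is, the graded dual of $\LL(\Q)$, is generated by
the coefficients of $S$, $O$ and $T$, taken degree by degree.
\item The torsion subgroup of $\LL_n(\Z)$ is a $2$-group. It needs at least $n^2/120-O(n)$
generators, so it is nontrivial for all large $n$.
\end{enumerate}
\end{thm}

For $n=1,\dots,10$ the dimensions in (a) are $1,2,3,6,10,19,32,57,94,159$. The first seven agree with
\cite{sob}.

For $c\in\C$, let $w_c$ be the $\sll_2$ weight system for the Killing form, with the Casimir element
specialized to $c$.

\begin{cor}\label{cor:sl2}
\begin{enumerate}
\item A complex weight system has at most one extension to a $4$-invariant.
\item The weight system $w_c$ extends to a $4$-invariant if and only if
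$c\in\{0,\frac38,1,-\frac3{32}\}$.
\end{enumerate}
\end{cor}

Parts of (b) are not new. The extension at $c=\frac38$ is due to Fomichev and Karev \cite{foka}; their
formula is, up to normalization, our state sum for a Fischer space with one line. The case $c=1$
belongs to the Kauffman weight system; compare \cite{mellor}. We also understand that Fomichev, Karev,
Pavutnitskiy and Usanov have recently shown that the full $\sll_2$ weight system does not extend,
leaving one special value of $c$ conjectural. We have not been able to consult their text, and we
claim no priority for the negative part of (b).

Section~\ref{sec:state} constructs the state sums. In Section~\ref{sec:fourier} we diagonalize the
four-term relation and bound the number of primitive generators from above. In
Section~\ref{sec:circle} we attain this bound with circle graphs. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and Corollary~\ref{cor:sl2} in Section~\ref{sec:sl2}. No argument relies on a
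computer.

\section{State sums on Fischer spaces}
\label{sec:state}

Let $\Pi$ be a finite Fischer space on $D$ whose lines are vanishing. Thus
\begin{equation}\label{eq:vanish}
\form{d}{g}+\form{e}{g}+\form{f}{g}=0
\end{equation}
for every line $\{d,e,f\}$ and every point $g$. This holds for the spaces of symplectic type
\cite[Lemma 5.1]{chps}. For a graph $\Gamma=(V,E)$ and a map $\varphi\colon V\to D$ we set
\[ \varepsilon_\Gamma(\varphi)=\prod_{uv\in E}(-1)^{\form{\varphi(u)}{\varphi(v)}},
\qquad W_\Pi(\Gamma)=\sum_{\varphi\colon V\to D}\varepsilon_\Gamma(\varphi). \]

\begin{prop}\label{prop:state}
$W_\Pi$ is a $4$-invariant.
\end{prop}

\begin{proof}
Let $Y$ be the set of maps $\varphi$ with $\form{\varphi(a)}{\varphi(b)}=1$. Then
\[ W_\Pi(\Gamma)-W_\Pi(\Gamma')=2\sum_{\varphi\in Y}\varepsilon_\Gamma(\varphi), \]
and the same holds for $\widetilde\Gamma$. For $\varphi\in Y$, define $\varphi^*$ by replacing
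$\varphi(b)$ with the third point on the line through $\varphi(a)$ and $\varphi(b)$. This is an
involution of $Y$. By \eqref{eq:vanish}, it multiplies the factor of each edge $bc$, $c\neq a$, by
$(-1)^{\form{\varphi(a)}{\varphi(c)}}$, and it changes no other factor. Hence
$\varepsilon_\Gamma(\varphi^*)=\varepsilon_{\widetilde\Gamma}(\varphi)$, and the two sums agree.
\end{proof}

We use three families of spaces. On $\F_2^m\times\F_2^m$ consider the quadratic form
$Q(\xi,\eta)=\xi\cdot\eta$ and its polar form. The space of $\Sp_{2m}(2)$ consists of the nonzero
vectors, and that of $\Or^+_{2m}(2)$ of the vectors with $Q=1$. In both, the lines are the triples
$\{d,e,d+e\}$ with $d$ and $e$ not perpendicular. The space of $\Sym_N$ consists of the $2$-subsets
of $\{1,\dots,N\}$, with lines $\{ij,jk,ik\}$. In all three cases \eqref{eq:vanish} is clear. We put
$q=4^m$ and $M=2^m$.

\begin{lemma}\label{lem:poly}
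For a fixed graph $\Gamma$, the state sums of the three families are the values of polynomials
$S(\Gamma;q)$, $O(\Gamma;M)$ and $T(\Gamma;N)$. Their coefficients are $4$-invariants.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $n$ vertices and identify it with its adjacency matrix over $\F_2$. For an
$n\times n$ matrix $A$ over $\F_2$ we have
$\sum_{\xi,\eta\in\F_2^n}(-1)^{\xi^TA\eta}=2^{2n-\rk A}$. We apply this in each of the $m$
coordinates. Removing the zero vector by inclusion and exclusion gives
\[ S(\Gamma;q)=\sum_{I\subseteq V}(-1)^{n-|I|}\,q^{|I|-\frac12\rk\Gamma_I}. \]
Inserting the factor $\frac12(1-(-1)^{Q})$ at each vertex gives
\[ O(\Gamma;M)=2^{-n}\sum_{I\subseteq V}(-1)^{|I|}M^{2n-\rk(\Gamma+\Delta_I)}, \]
where $\Delta_I$ is the diagonal matrix with ones in the positions of $I$. Finally,
$T(\Gamma;N)=\sum_j c_j\binom Nj$, where $c_j$ is the sum of $\varepsilon_\Gamma(\varphi)$ over the
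maps whose values have union $\{1,\dots,j\}$. The last claim follows from
Proposition~\ref{prop:state}, since each parameter takes infinitely many values.
\end{proof}

The rank expressions in $S$ and $O$ are familiar from the HOMFLY and Kauffman weight systems; see
\cite{bnga,sob,mellor}.

The state sums are easiest to evaluate on the following elements, which are, up to a scalar, those
used in \cite{karev}. For a graph $G=(V,E)$ put
\[ [G]=2^{-|E|}\sum_{F\subseteq E}(-1)^{|F|}\,(V,F)\in\LL(\Q). \]
Let $\hom(G,\Pi)$ be the number of graph homomorphisms from $G$ to the collinearity graph of $\Pi$.

\begin{lemma}\label{lem:hom}
We have $W_\Pi([G])=\hom(G,\Pi)$. If $G$ is connected, then $[G]$ is primitive.
\end{lemma}

\begin{proof}
A map $\varphi$ contributes
$\prod_{uv\in E}\frac12\bigl(1-(-1)^{\form{\varphi(u)}{\varphi(v)}}\bigr)$ to $W_\Pi([G])$. This is
$1$ for a homomorphism and $0$ otherwise. If $G$ is connected and $V$ is split into nonempty parts
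$I$ and $J$, choose an edge between them. Adding or removing this edge in $F$ cancels the
corresponding terms of the coproduct in pairs.
\end{proof}

\section{The four-term relation as a change of basis}
\label{sec:fourier}

Let $H$ be a graph on $V$. The space $\F_2V$ carries a unique quadratic form $Q_H$ that takes the
value $1$ on each vertex and whose polar form has Gram matrix $H$. If $ab$ is an edge of $H$, we may
replace the basis vector $b$ by $a+b$. This is the third point on the line through $a$ and $b$ in the
Fischer space of the vectors with $Q_H=1$. The Gram matrix of the new basis is a graph $H^{ab}$,
obtained from $H$ by switching the adjacency of $b$ with every neighbor $c\neq b$ of $a$.

We call $H\mapsto H^{ab}$ a \emph{basic move}. Two graphs are \emph{equivalent} if they are joined by
a sequence of basic moves and isomorphisms. Equivalent graphs have isometric quadratic forms.

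\begin{prop}\label{prop:fourier}
If $2$ is invertible in $R$, then $\LL_n(R)$ is free, with a basis indexed by the equivalence classes
of graphs on $n$ vertices.
\end{prop}

\begin{proof}
Let $X$ be the $\F_2$-space of all graphs on $V=\{1,\dots,n\}$, with the pairing
$(\Gamma,H)=\sum_{u<v}\Gamma_{uv}H_{uv}$. As $2$ is invertible, the elements
\[ \widehat H=\sum_{\Gamma\in X}(-1)^{(\Gamma,H)}\,\Gamma\qquad(H\in X) \]
form a basis of the free module $R[X]$.

Fix $a\neq b$, and let $\sigma$ and $\tau$ be the operators on $R[X]$ induced by
$\Gamma\mapsto\Gamma'$ and $\Gamma\mapsto\widetilde\Gamma$. The four-term relations for this pair span
the image of $(1-\tau)(1-\sigma)$. Now $(1-\sigma)\widehat H$ equals $2\widehat H$ if $ab$ is an edge
of $H$, and $0$ otherwise. Moreover, $\Gamma\mapsto\widetilde\Gamma$ is an involution, and if $ab$ is
an edge of $H$, then
\[ (\widetilde\Gamma,H)=(\Gamma,H)+\sum_{c\neq a,b}\Gamma_{bc}H_{ac}=(\Gamma,H^{ab}). \]
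So $\tau\widehat H=\widehat{H^{ab}}$. The image of $(1-\tau)(1-\sigma)$ is therefore spanned by the
differences $\widehat H-\widehat{H^{ab}}$ with $ab$ an edge of $H$.

A permutation $\pi$ of $V$ sends $\widehat H$ to $\widehat{\pi H}$. Hence $\LL_n(R)$ is obtained from
$R[X]$ by identifying the basis vectors of equivalent graphs.
\end{proof}

Let $\PP_n$ be the space of primitive elements in $\LL_n(\Q)$, and let $c_n$ be the number of
equivalence classes of connected graphs on $n$ vertices.

\begin{cor}\label{cor:prim}
If $2$ is invertible in $R$, then
$\sum_n\operatorname{rank}\LL_n(R)\,t^n=\prod_n(1-t^n)^{-c_n}$. Moreover, $\dim\PP_n=c_n$.
\end{cor}

\begin{proof}
A basic move changes only pairs inside one connected component, and it is undone by a basic move. So
it neither joins nor splits components. The equivalence classes of graphs thus correspond to the
multisets of classes of connected graphs, which gives the series. By the Milnor--Moore theorem,
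$\LL(\Q)$ is the symmetric algebra on $\bigoplus_n\PP_n$. Comparing Hilbert series gives the second
claim.
\end{proof}

The classes of connected graphs were determined in the study of groups generated by symplectic
transvections. A \emph{broom} is a tree obtained by attaching one or more leaves to an end of a path
with at least two vertices. There are $n-2$ brooms on $n\geq3$ vertices. We need the following result
of Janssen \cite{janssen} and Brown and Humphries \cite{brhu}; see also \cite{seven}, and \cite{aceb}
for a recent proof with explicit normal forms.

\begin{thm}\label{thm:class}
A connected graph with at least three vertices is equivalent to a broom or to a tree containing the
Dynkin diagram $E_6$. Two trees containing $E_6$ are equivalent if their quadratic spaces are
isometric.
\end{thm}

\begin{lemma}\label{lem:upper}
We have $c_n\leq p_n$ for all $n$.
\end{lemma}

\begin{proof}
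For $n\leq2$ this is clear, and for $3\leq n\leq5$ only the $n-2$ brooms occur. Let $n\geq6$.

A quadratic form on $\F_2^n$ whose polar form has rank $2m$ has one of three isometry types. Either
it is nonzero on the radical, which requires $2m<n$, or it vanishes there and has one of two Arf
invariants. The form of $E_6$ is nondegenerate. So for a tree containing $E_6$ we have $m\geq3$, and
for $m=3$ only one Arf invariant is possible. This leaves at most
\[ 3\Bigl(\frac{n-1}2-2\Bigr)-1\quad(n\text{ odd}),\qquad
3\Bigl(\frac n2-2\Bigr)-2\quad(n\text{ even}) \]
types. Both numbers equal $\lfloor3n/2\rfloor-8$. Adding the $n-2$ brooms gives $p_n$.
\end{proof}

\section{Circle graphs with independent state sums}
\label{sec:circle}

For $m\geq3$ and $N\geq4$ the collinearity graphs of our three families are strongly regular, and the
groups are transitive on their vertices and on their ordered edges. Their well-known parameters
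$(v,k,\lambda,\mu)$ satisfy $\lambda=k/2$ and are as follows. The last column introduces a variable
for each family.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|l|}
\hline
Group & $v$ & $k$ & $\mu$ & Variable\\
\hline
$\Sp_{2m}(2)$ & $q-1$ & $q/2$ & $q/4$ & $x=1/q$\\
$\Or^+_{2m}(2)$ & $M(M-1)/2$ & $M(M-2)/4$ & $M(M-4)/8$ & $y=1/(M-2)$\\
$\Sym_N$ & $N(N-1)/2$ & $2(N-2)$ & $4$ & $z=1/(N-2)$\\
\hline
\end{tabular}
\end{center}

For a connected graph $G$ on $n$ vertices we put
\[ h(G)=\frac{\hom(G,\Pi)}{v\,k^{n-1}}. \]
We write $h_S$, $h_O$ and $h_T$ for the resulting rational functions of $x$, $y$ and $z$. By
transitivity, $h$ is multiplicative when two graphs are glued at a vertex or along an edge. In
particular, it does not change when a leaf is attached.

\begin{lemma}\label{lem:values}
Let $j\geq2$. For the complete bipartite graph $K_{2,j}$ we have
\begin{align*}
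h_S(K_{2,j})&=2^{1-j}+2(1-2^{1-j})x,\\
h_O(K_{2,j})&=2^{-j}+\frac{4y^2+(1+4y)(\frac12-y)^j}{1+2y},\\
h_T(K_{2,j})&=2^{-j}+\tfrac12z+2^{j-2}(z^{j-1}-z^j).
\end{align*}
The last two are polynomials of degree $j$, with leading coefficients $2(-1)^j$ and $-2^{j-2}$. For
the cycle $C_{2j}$, the function $h_S(C_{2j})$ is a polynomial of degree $j-1$.
\end{lemma}

\begin{proof}
The two vertices in the first part of $K_{2,j}$ have equal, adjacent, or distinct nonadjacent images.
So $\hom(K_{2,j},\Pi)=v(k^j+k\lambda^j+l\mu^j)$, where $l=v-k-1$, and
\[ h(K_{2,j})=2^{-j}+\frac1k+\frac lk\Bigl(\frac\mu k\Bigr)^j. \]
In the three families, the triple $(1/k,\,l/k,\,\mu/k)$ equals
\[ \Bigl(2x,\,1-4x,\,\frac12\Bigr),\qquad
\Bigl(\frac{4y^2}{1+2y},\,\frac{1+4y}{1+2y},\,\frac12-y\Bigr),\qquad
\Bigl(\frac z2,\,\frac{1-z}{4z},\,2z\Bigr). \]
This gives the formulas. The numerator in $h_O$ vanishes at $y=-\frac12$, so $h_O$ is a polynomial.

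In the symplectic case the adjacency matrix $A$ satisfies $A^2=\frac q4(I+J)$, with $J$ the all-one
matrix. Hence $\hom(C_{2j},\Pi)=\operatorname{tr}A^{2j}=(q/2)^{2j}+(q-2)(q/4)^j$ and
\[ h_S(C_{2j})=\frac{1+(1-2x)x^{j-1}}{2(1-x)}. \]
The numerator has degree $j$ and vanishes at $x=1$.
\end{proof}

Let $R_j$ be the graph obtained by gluing $K_{2,j}$ and $K_{2,2}$ along an edge. It has $j+4$
vertices. Consider the graphs
\[ K_1,\qquad K_{2,j}\ \ (2\leq j\leq n-2),\qquad R_j\ \ (2\leq j\leq n-4),\qquad
C_{2j}\ \ (4\leq j\leq n/2). \]
Attach leaves to each of them, in any fixed way, until it has $n$ vertices. We denote the resulting
family by $\BB_n$. For $n\geq6$ it has
\[ 1+(n-3)+(n-5)+(\lfloor n/2\rfloor-3)=p_n \]
members, and $|\BB_n|=p_n$ holds for $n\leq5$ as well.

\begin{prop}\label{prop:indep}
The triples $(h_S(G),h_O(G),h_T(G))$, $G\in\BB_n$, are linearly independent over $\Q$.
\end{prop}

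\begin{proof}
Take a linear relation. In the first component the cycles give polynomials of distinct degrees, all
at least $3$. The other graphs give degree at most $2$, since $h(R_j)=h(K_{2,j})h(K_{2,2})$. So no
cycle occurs in the relation.

In the other two components, $K_1$ gives degree $0$, while $K_{2,d}$ and $R_{d-2}$ give degree $d$.
Their pairs of leading coefficients are
\[ \bigl(2(-1)^d,\,-2^{d-2}\bigr)\qquad\text{and}\qquad\bigl(4(-1)^d,\,2^{d-4}\bigr), \]
and these are linearly independent. By descending induction on $d$, all coefficients of the relation
are zero.
\end{proof}

\begin{lemma}\label{lem:circle}
Every spanning subgraph of a member of $\BB_n$ is a bipartite circle graph.
\end{lemma}

\begin{proof}
All members of $\BB_n$ are bipartite. A circle graph remains one when we add an isolated vertex, a
leaf, or a nonadjacent twin of a vertex. Indeed, we add a short chord, a short chord around an
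endpoint, or a parallel chord.

Given a spanning subgraph, delete isolated vertices, leaves and nonadjacent twins, one at a time, as
long as possible. In $R_j$, the $j-1$ vertices of degree two of $K_{2,j}$ that are off the glued edge
have the same two neighbors, so at most one of them survives. As $K_{2,j}\subseteq R_j$, what remains
is in all cases a subgraph of $R_2$ or of a cycle, with no vertex of degree less than two. So it is
empty, a cycle, or $R_2$. Cycles are circle graphs, and $R_2$ is the intersection graph of the diagram
with cyclic word
\[ d\,a\,e\,d\,c\,e\,f\,a\,b\,f\,c\,b. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first combine the two bounds.

\begin{prop}\label{prop:basis}
We have $c_n=p_n$, and the elements $[G]$, $G\in\BB_n$, form a basis of $\PP_n$. An element of $\PP_n$
on which $S$, $O$ and $T$ all vanish is zero.
\end{prop}

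\begin{proof}
By Lemma~\ref{lem:hom}, these $p_n$ elements lie in $\PP_n$. By Proposition~\ref{prop:indep}, their
images under $(S,O,T)$ are linearly independent, since the factor $vk^{n-1}$ does not depend on $G$.
On the other hand, $\dim\PP_n=c_n\leq p_n$ by Corollary~\ref{cor:prim} and Lemma~\ref{lem:upper}.
\end{proof}

Part (a) of the theorem now follows from Proposition~\ref{prop:fourier} and
Corollary~\ref{cor:prim}.

The span of the bipartite circle graphs is a subalgebra of $\LL(\Q)$. It contains every $\PP_n$, by
Proposition~\ref{prop:basis} and Lemma~\ref{lem:circle}. This proves (b).

The graded dual of $\LL(\Q)$ is a polynomial algebra, whose space of indecomposables in degree $n$ is
identified with $\PP_n^*$ by restriction. By Proposition~\ref{prop:basis}, the coefficients of $S$,
$O$ and $T$ span $\PP_n^*$. This proves (c).

We turn to (d). As $\LL_n(\Z[\frac12])$ is free, all torsion in $\LL_n(\Z)$ is $2$-primary. To detect
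it we construct many $4$-invariants with values in $\F_2$. The construction extends the observation
of Kulakova, Lando, Mukhutdinova and Rybnikov \cite{klmr} that the parity of the number of cycles of a
given length at least $4$ is a $4$-invariant.

Fix $g\geq3$. Let $\mathcal{T}_g$ be the abelian group generated by the connected trivalent
multigraphs with first Betti number $g$ and with a cyclic order at each vertex. The relations are
antisymmetry, the IHX (Jacobi) relation, and the vanishing of every multigraph having a cycle of
length at most $3$. Let $\Phi\colon\mathcal{T}_g\to\F_2$ be a homomorphism. It does not depend on the
cyclic orders. If a graph $G$ is a subdivision of one of the generators, let $\Phi(G)$ be the value on
that generator. Otherwise put $\Phi(G)=0$. Define
\[ f_\Phi(\Gamma)=\sum_{G}\Phi(G), \]
the sum being over the spanning subgraphs $G$ of $\Gamma$.

\begin{lemma}\label{lem:mod2}
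$f_\Phi$ is a $4$-invariant.
\end{lemma}

\begin{proof}
In terms of the entries of the adjacency matrix,
\[ f_\Phi(\Gamma)-f_\Phi(\Gamma')=\sum_{G\ni ab}\Phi(G)\prod_{e\in G,\ e\neq ab}\Gamma_e, \]
where $G$ runs over all graphs on the vertex set that contain the edge $ab$. We must show that this
polynomial is unchanged by the substitution $\Gamma_{ac}\mapsto\Gamma_{ac}+\Gamma_{bc}$, $c\neq a,b$.

Since $\Phi$ vanishes on graphs with a triangle, we need only consider graphs in which $a$ and $b$
have no common neighbor. Fix the edges not meeting $\{a,b\}$, and fix the set $Z$ of the other vertices
that are adjacent to $a$ or $b$. For $B\subseteq Z$, let $G_B$ be the graph with the edge $ab$ in which
$b$ is joined to $B$ and $a$ to $Z\setminus B$. The substitution sends the monomial of $G_{B'}$ to the
sum of the monomials of all $G_B$ with $B\supseteq B'$. So we have to prove that
\[ \sum_{B'\subsetneq B}\Phi(G_{B'})=0\qquad\text{for all }B\subseteq Z. \]

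A term can be nonzero only if both $B'$ and $Z\setminus B'$ have one or two elements. If $|Z|$ is $2$
or $3$, all these graphs $G_{B'}$ are homeomorphic. The number of them in the sum is $0$, $2$ or $6$,
so the sum is zero. If $|Z|=4$, only the sets with $|B'|=2$ matter. For $|B|\leq2$ there are none. For
$|B|=3$ there are three, and they form an IHX relation. For $|B|=4$ there are six, and they cancel in
complementary pairs.
\end{proof}

\begin{lemma}\label{lem:vogel}
The rank of $\mathcal{T}_g$ is at least the number of pairs $(i,j)$ of nonnegative integers with
$3i+5j=g-2$.
\end{lemma}

\begin{proof}
We use the following results of Vogel \cite{vogel}. The rational span of the connected trivalent
multigraphs, modulo antisymmetry and IHX, is a free module of rank one over a graded commutative
algebra $\Lambda$. It is generated by the theta graph, and an element of degree $d$ raises the Betti
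number by $d$. The element $t\in\Lambda$ of degree one acts by replacing a vertex with a triangle. The
Lie superalgebras $D(2,1;\alpha)$ give a graded homomorphism
$\chi\colon\Lambda\to\Q[\sigma_2,\sigma_3]$, where $\deg\sigma_i=i$. It kills $t$ and sends certain
elements $x_3$ and $x_5$ to nonzero multiples of $\sigma_3$ and $\sigma_2\sigma_3$.

For $g\geq3$, a multigraph with a loop is zero over $\Q$, and one with a double edge or a triangle is
a multiple of $t$. So $\chi$ induces a linear map on $\mathcal{T}_g\otimes\Q$. Its image contains the
linearly independent elements $\chi(x_3)^i\chi(x_5)^j$ with $3i+5j=g-2$.
\end{proof}

Let $P$ be the subgroup of $\LL_n(\Z)$ generated by the elements $2^{|E(G)|}[G]$, read as integral
combinations of graphs, with $G$ connected. By Lemma~\ref{lem:hom}, its rank is at most $p_n$. M\"obius
inversion shows that $f_\Phi$ takes the value $\Phi(G)$ on the generator belonging to $G$.

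A multigraph on which $\Phi$ is nonzero is a simple graph with $2g-2$ vertices. If $2g-2\leq n$, it has
a subdivision with $n$ vertices. Hence $\Phi\mapsto f_\Phi|_P$ embeds
\[ \bigoplus_{g\geq3,\ 2g-2\leq n}\operatorname{Hom}(\mathcal{T}_g,\F_2) \]
into $\operatorname{Hom}(P,\F_2)$. Each $\mathcal{T}_g$ is finitely generated. So, by
Lemma~\ref{lem:vogel}, the dimension of $\operatorname{Hom}(P,\F_2)$ is at least the number of pairs
$(i,j)$ with $1\leq3i+5j\leq(n-2)/2$. This number is $n^2/120+O(n)$. Since $p_n=O(n)$, the torsion
subgroup of $P$ needs at least $n^2/120-O(n)$ generators, and then so does that of $\LL_n(\Z)$. This
proves (d) and hence the theorem.

\section{\boldmath The $\sll_2$ weight system}
\label{sec:sl2}

Part (a) of Corollary~\ref{cor:sl2} is immediate from Theorem~\ref{thm:main}(b). We now prove part (b).

Let $e_1,e_2,e_3$ be an orthonormal basis of $\sll_2(\C)$ for the Killing form, and let $U_c$ be the
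enveloping algebra modulo $\sum_ie_i^2=c$. The value of $w_c$ on a diagram is obtained by putting the
tensor $\Omega=\sum_ie_i\otimes e_i$ on each chord and multiplying around the circle in $U_c$.

Under the adjoint action, $U_c$ contains the irreducible module of dimension $2s+1$ exactly once for
each integer $s\geq0$. The Casimir operator acts on it as $s(s+1)/2$. So, for $X$ in this module,
\begin{equation}\label{eq:spin}
\sum_ie_iXe_i=\Bigl(c-\frac{s(s+1)}4\Bigr)X.
\end{equation}

\begin{lemma}\label{lem:necessary}
If $c\neq0$ and $w_c$ extends to a $4$-invariant $f$, then $c\in\{\frac38,1,-\frac3{32}\}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be obtained by gluing circle graphs $\Gamma_1$ and $\Gamma_2$ at a vertex $u$. Cut a
diagram of $\Gamma_2$ at one endpoint of $u$ and delete that endpoint. Substituting the resulting word
for an endpoint of $u$ in a diagram of $\Gamma_1$ gives a diagram of $\Gamma$. The word defines an
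equivariant map $\sll_2\to U_c$. This map is a multiple of the inclusion, and closing the word up again
shows that the factor is $f(\Gamma_2)/c$. Thus
\[ f(\Gamma)=f(\Gamma_1)f(\Gamma_2)/c. \]
By \eqref{eq:spin}, a leaf contributes the factor $c-\frac12$. An isolated vertex contributes $c$.

For a connected graph $G$ on $n$ vertices put $\psi(G)=4^{n-1}f([G])/c$. On graphs all of whose
spanning subgraphs are circle graphs, $\psi$ is multiplicative under gluing at a vertex, and
$\psi(K_2)=1$.

We compute $\psi(K_{2,j})$. The graph $K_{2,r}$ belongs to the word
$u_r\cdots u_1\,a\,b\,u_1\cdots u_r\,b\,a$. Decompose $e_ie_l$ into its components $X^{(s)}_{il}$,
$s=0,1,2$, and put $\pi_s=\sum_{i,l}X^{(s)}_{il}e_le_i$. We have $X^{(0)}_{il}=\delta_{il}c/3$ and
$X^{(1)}_{il}=\frac12[e_i,e_l]$, and $\pi_0+\pi_1+\pi_2=c^2$. Hence
\[ \pi_0=\frac{c^2}3,\qquad \pi_1=\frac c4,\qquad \pi_2=\frac{2c^2}3-\frac c4. \]
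By \eqref{eq:spin}, $f(K_{2,r})=\sum_s(c-s(s+1)/4)^r\pi_s$. In a spanning subgraph of $K_{2,j}$, each
$u_i$ is joined to both, one or none of $a$ and $b$. So in $[K_{2,j}]$ it contributes one quarter of
\[ \Bigl(c-\frac{s(s+1)}4\Bigr)-2\Bigl(c-\frac12\Bigr)+c=1-\frac{s(s+1)}4. \]
Therefore $\psi(K_{2,j})=\frac4c\bigl(\pi_0+2^{-j}\pi_1+(-2)^{-j}\pi_2\bigr)$. In particular,
\[ \psi(K_{2,2})=2c,\qquad\psi(K_{2,3})=c+\tfrac14. \]

Put $\alpha=h(K_{2,2})$ and $\beta=h(K_{2,3})$. By Lemma~\ref{lem:values}, the pair $(\alpha,\beta)$
traces out three plane curves:
\begin{align*}
&\bigl(\tfrac12+x,\ \tfrac14+\tfrac32x\bigr),\\
&\bigl(\tfrac12-\tfrac12y+2y^2,\ \tfrac14-\tfrac12y+\tfrac72y^2-2y^3\bigr),\\
&\bigl(\tfrac14+\tfrac32z-z^2,\ \tfrac18+\tfrac12z+2z^2-2z^3\bigr).
\end{align*}
They are Zariski closed in $\C^2$, being images of nonconstant polynomial maps from $\C$.

Let $F=\sum F_{ij}X^iY^j$ be a polynomial vanishing on all three. Glue $i$ copies of $K_{2,2}$ and $j$
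copies of $K_{2,3}$ at a vertex, and attach leaves, to obtain graphs $G_{ij}$ with a common number of
vertices. Their spanning subgraphs are circle graphs. The primitive element $\sum F_{ij}[G_{ij}]$ is
killed by $S$, $O$ and $T$, so it is zero by Proposition~\ref{prop:basis}. Applying $f$ gives
$F(2c,c+\frac14)=0$.

Thus $(2c,c+\frac14)$ lies on one of the curves, at a point where $\beta-\frac12\alpha-\frac14=0$. On
the three curves this expression equals
\[ x-\tfrac14,\qquad-\tfrac14(y-1)(2y-1)(4y+1),\qquad-\tfrac14(z-1)(2z-1)(4z+1). \]
The root $y=1$ gives $c=1$, and the root $z=-\frac14$ gives $c=-\frac3{32}$. The other five roots give
$c=\frac38$.
\end{proof}

The weight system $w_0$ vanishes on all nonempty diagrams, so it extends. The next lemma treats the
remaining values and finishes the proof of Corollary~\ref{cor:sl2}.

\begin{lemma}\label{lem:sufficient}
On graphs with $n$ vertices, the $4$-invariants
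\[ 8^{-n}\,T(\Gamma;3),\qquad 3^{-n}\,O(\Gamma;3),\qquad(-32)^{-n}\,T(\Gamma;-2) \]
extend $w_{3/8}$, $w_1$ and $w_{-3/32}$, respectively.
\end{lemma}

\begin{proof}
Suppose an associative algebra has elements $u_d$, $d\in D$, with $u_d^2=1$ and
$u_du_e=(-1)^{\form de}u_eu_d$. Put the tensor $\Theta=\sum_du_d\otimes u_d$ on each chord of a diagram
with intersection graph $\Gamma$. The product around the circle is then the scalar $W_\Pi(\Gamma)$.

For $\Or^+_{2m}(2)$ we take $\sqrt{-1}$ times the antisymmetric real Pauli matrices of size $M=2^m$.
These matrices form an orthogonal basis of $\mathfrak{so}_M$, and so
\[ \Theta=-\frac M2\sum_{i<j}(E_{ij}-E_{ji})\otimes(E_{ij}-E_{ji}). \]
With this tensor, a diagram acts on $\C^M$ by a scalar that is polynomial in $M$. So the scalar equals
$O(\Gamma;M)$ for every positive integer $M$, in particular for $M=3$.

For $\Sym_N$ we take $u_{ij}=\sqrt{-1}\,\gamma_i\gamma_j$ in the Clifford algebra of $\C^N$. Then
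$\Theta=-\frac18\sum_{i,j}[\gamma_i,\gamma_j]\otimes[\gamma_i,\gamma_j]$. This covers $N=3$.

For $N=-2$ we use spinors in negative dimension, an idea of Cvitanovi\'c and Kennedy \cite{cvke}. The
last expression for $\Theta$ involves only the dual of the form and permutations of tensor factors. So
it defines a tensor in the Clifford algebra of any super vector space $E$ with an even nondegenerate
supersymmetric form. By Wick's formula, the constant term of the product around the circle is a linear
combination of complete contractions of the form, with coefficients independent of $E$. Each
contraction is a power of the superdimension of $E$. So the constant term is
$T(\Gamma;\operatorname{sdim}E)$. Take $E$ purely odd of dimension two. Its Clifford algebra is the
first Weyl algebra, and $\Theta$ lies in the tensor square of the copy of $\sll_2$ formed by the
symmetrized quadratic elements. The $\sll_2$-invariants of the Weyl algebra are scalars. Hence the
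product around the circle is the scalar $T(\Gamma;-2)$.

In each of the three cases, $\Theta$ is an invariant tensor for a copy of $\sll_2$ whose Casimir element
is a scalar $c$. So $\Theta=\kappa\Omega$ for some $\kappa$, and the polynomial in question equals
$\kappa^nw_c$ on circle graphs. Evaluating on $K_1$ and $K_2$ gives
\[ \kappa c=v,\qquad\kappa^2c\,(c-\tfrac12)=v(v-2k), \]
with $v$ and $k$ the polynomials from Section~\ref{sec:circle}. In all three cases $v=3$, so
$\kappa=4k$ and $c=3/(4k)$. For $N=3$, $M=3$ and $N=-2$ we have $k=2$, $k=\frac34$ and $k=-8$,
respectively.
\end{proof}

\begin{remark}
We have not determined the $2$-torsion of $\LL(\Z)$ completely, and we do not know whether circle
graphs span $\LL(\Z)$. The functions $f_\Phi$ are also weight systems modulo $2$, but our argument does
not show that the module of chord diagrams has torsion. Do all of them lift to integral weight systems
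on chord diagrams? A single one that does not would prove the existence of such torsion.
\end{remark}

\end{document}
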